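\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\iPhi}{\widetilde{\Phi}}
\newcommand{\iR}{\overline{R}}

\begin{document}
\title{Optimal Mechanisms for Risk-loving Agents\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Myerson's optimal auction is designed for risk-neutral buyers. Nikolova,
Pountourakis and Yang found its counterpart for risk-loving buyers with
exponential utility and bounded payments: a randomized take-it-or-leave-it
price for one buyer, and a loser-pay auction for several. Their proof
constructs solutions to the dual of a linear program and then modifies
them to handle irregular distributions.

We give a short, self-contained proof of both results, for regular and
irregular distributions alike. After a change of variables, the incentive
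constraints are exactly those of a risk-neutral buyer. Each result then
follows from one chain of inequalities, with no use of duality.
\end{abstract}

\section{Introduction}

Myerson~\cite{myerson} showed how to sell an item for the largest expected
revenue when the buyers care only about their expected gains. His argument
rests on the form of a buyer's utility: value times allocation, minus
payment. A \emph{risk-loving} buyer has a convex utility function and does
not appear to fit this form. She would rather pay $\$20$ on the toss of a
coin than $\$10$ for sure, and a seller can charge her for the gamble. If
payments are unrestricted, the seller's revenue is
unbounded~\cite{hinnosaar}.

Nikolova, Pountourakis and Yang~\cite{npy} therefore cap the payments, and
they determine the optimal mechanism for the exponential utility
$u(x)=\beta(e^{\alpha x}-1)$. A single buyer should be offered the item at
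a random price, equal to either zero or the cap. With several buyers, under
a condition on the parameters, the winner should pay nothing and the losers
should face such random charges. In this paper we show that both answers
can be read off from the risk-neutral argument.

\subsection{Our Results and Techniques}

We reprove the two main theorems of~\cite{npy} under their original
hypotheses. The starting point is that a buyer with value $v$, allocation
$X\in\{0,1\}$ and payment $P$ has utility
\begin{equation}\label{eq:key}
u(vX-P)=u(v)\cdot Xe^{-\alpha P}-\bigl(-u(-P)\bigr).
\end{equation}
This is the utility of a risk-neutral buyer with value $u(v)$, allocation
$Xe^{-\alpha P}$ and payment $-u(-P)$. By convexity, the true payment is at
most a fixed multiple of the new one, with equality at zero and at the cap.

With several buyers, the new allocations still sum to at most one, so
Myerson's revenue bound applies. It is attained by charging only losers,
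because a charge to the winner would shrink her new allocation. With one
buyer, we divide~\eqref{eq:key} by $e^{\alpha v}$ and obtain a second
risk-neutral problem, in which a posted price is optimal.

This replaces the dual programs of~\cite{npy}, the verification of their
dual solutions, the loops added to these solutions for ironing, and the
three inductions that establish the feasibility and incentive properties of
the auction. The single-buyer proof needs neither virtual values nor
ironing. We prove the risk-neutral facts that we use, so no outside theorem
is needed.

\section{Related Work}

The model, the two mechanisms and the two theorems are due to Nikolova,
Pountourakis and Yang~\cite{npy}, whose proof adapts the duality framework
of Cai, Devanur and Weinberg~\cite{cdw}. They also use convexity to move
payments to the extremes, and our two transformed values appear inside
their formulas for virtual values. Our contribution is to transform the
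incentive constraints themselves. We know of no earlier proof of their
theorems along these lines.

For risk-averse buyers, the classical references are Maskin and
Riley~\cite{maskin} and Matthews~\cite{matthews}. The latter treats
exponential utility, and factoring the exponential is a standard device in
that literature. Greenwald, Oyakawa and Syrgkanis~\cite{gos} apply
Myerson's payment formula to a transformed, ``perceived'' payment, for
utilities that are additively separable in value and payment. In our
setting the payment also rescales the allocation. Feng, Hartline and
Li~\cite{fhl} give approximate reductions from non-linear to linear agents.

The risk-neutral part of our argument is standard. The payment formula and
ironing are Myerson's~\cite{myerson}, and the view through revenue curves
is that of Bulow and Roberts~\cite{bulow}. For finitely many values, see
Elkind~\cite{elkind}, and Giannakopoulos and Hahn~\cite{gh} and the
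references there.

\section{Problem Statement}

We use the model of~\cite{npy}. A seller offers one item to $n$ buyers.
Their values $t_1,\dots,t_n$ are independent and identically distributed on
$V=\{v_1,\dots,v_K\}$, where $0=v_1<\dots<v_K$. Write $[K]=\{1,\dots,K\}$
and
\[
f_k=\Pr[t_i=v_k]>0,\qquad S_k=\Pr[t_i\ge v_k],\qquad S_{K+1}=0 .
\]
The allowed payments form a subset of $[0,z]$ that contains $0$ and $z$.
The cap $z$, called $z_M$ in~\cite{npy}, satisfies $z>v_K$. Every buyer has
utility function $u(x)=\beta(e^{\alpha x}-1)$ with $\alpha,\beta>0$. Since
$\beta$ has no effect on preferences, we take
\[
\beta=\frac{1}{1-e^{-\alpha z}},\qquad\text{so that}\qquad u(-z)=-1 .
\]

\noindent\textbf{Notation.} For a sequence $y_1,\dots,y_K$ we set $y_0=0$
and $\Delta y_k=y_k-y_{k-1}$. Sums over $k$ range over $[K]$.

\subsection{Direct Mechanisms and Bayesian Incentive Compatibility}

A mechanism maps the reported values to random allocations $X_i\in\{0,1\}$,
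with $\sum_i X_i\le 1$, and random allowed payments $P_i$. Suppose that the
other buyers report truthfully. The mechanism is \emph{Bayesian incentive
compatible} (BIC) if, for each buyer $i$ and each $v\in V$, the report $v$
maximizes $\E[u(vX_i-P_i)]$. It is \emph{individually rational} (IR) if
this report makes the expectation nonnegative. The expectation covers both
the others' values and the coins of the mechanism. The \emph{revenue} is
$\E[\sum_i P_i]$ under truthful reports, and a BIC and IR mechanism is
\emph{optimal} if no such mechanism has larger revenue.

\subsection{A Change of Variables}

Fix a mechanism and a buyer. Let $(X,P)$ be her random outcome when she
reports $v_k$ and the others are truthful, and put
\begin{equation}\label{eq:ac}
a_k=\E[Xe^{-\alpha P}],\qquad c_k=\E[-u(-P)] .
\end{equation}
Both numbers are nonnegative. By independence, they do not depend on her
true value.

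\begin{lemma}\label{lem:change}
If her value is $v$, the report $v_k$ gives her expected utility
$u(v)a_k-c_k$. Her expected payment for this report is at most $zc_k$, with
equality if $P\in\{0,z\}$ almost surely.
\end{lemma}
\begin{proof}
Identity~\eqref{eq:key} is trivial for $X=0$. For $X=1$ it is $\beta$ times
\[
e^{\alpha(v-P)}-1=(e^{\alpha v}-1)e^{-\alpha P}+(e^{-\alpha P}-1).
\]
Taking expectations gives the first claim. Since $u$ is convex, with
$u(0)=0$ and $u(-z)=-1$, we have $u(-P)\le -P/z$ for $P\in[0,z]$, with
equality at both endpoints. This gives the second claim. \qed
\end{proof}

\subsection{Myerson's Payment Bound}

Given $w_1<\dots<w_K$, call the pairs $(a_k,c_k)_{k\in[K]}$ \emph{truthful
for $w$} if
\[
w_ka_k-c_k\ \ge\ w_ka_j-c_j\qquad\text{for all }k\in[K],\ 0\le j\le K .
\]
The case $j=0$ is the participation constraint. By Lemma~\ref{lem:change},
a mechanism is BIC and IR exactly when each buyer's pairs~\eqref{eq:ac} are
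truthful for $w_k=u(v_k)$.

\begin{lemma}\label{lem:myerson}
Let $w_1<\dots<w_K$, and let $(a_k,c_k)_{k\in[K]}$ be real pairs with
$a_1\ge0$.
\begin{enumerate}
\item[(i)] If the pairs are truthful for $w$, then $\Delta a_k\ge0$ for all
$k$, and $\sum_k f_kc_k\le\sum_k S_kw_k\,\Delta a_k$.
\item[(ii)] If $\Delta a_k\ge 0$ and $\Delta c_k=w_k\Delta a_k$ for all
$k$, then the pairs are truthful for $w$, and the bound in (i) is an
equality.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The constraint for $k$ against $k-1$ reads
$\Delta c_k\le w_k\Delta a_k$. For $k\ge2$, the constraint for $k-1$
against $k$ reads $\Delta c_k\ge w_{k-1}\Delta a_k$, and the two together
force $\Delta a_k\ge 0$. Also $\Delta a_1=a_1\ge0$. Finally,
\[
\sum_k f_kc_k=\sum_k S_k\,\Delta c_k\le\sum_k S_kw_k\,\Delta a_k .
\]

(ii) The last inequality is now an equality. Moreover,
$w_ka_j-c_j=\sum_{\ell=1}^{j}(w_k-w_\ell)\Delta a_\ell$. The summands are
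nonnegative for $\ell\le k$ and nonpositive for $\ell>k$, so the sum is
largest at $j=k$. \qed
\end{proof}

\subsection{Overview of Main Theorems and Results}

The following are Theorems~1 and~2 of~\cite{npy}. Neither assumes that the
distribution is regular.

\begin{theorem}\label{thm:single}
For one buyer with exponential utility, a randomized take-it-or-leave-it
price is optimal. The optimal revenue is
\begin{equation}\label{eq:single}
z\max_{k\in[K]}\frac{S_k\,u(v_k)}{u(v_k)-u(v_k-z)} .
\end{equation}
\end{theorem}

The second theorem has a hypothesis, which~\cite{npy} abbreviates to
$z_M\gg\alpha$ and states precisely as
\begin{equation}\label{eq:A1}
\frac{1-f_k/n}{f_k/n}\,(e^{\alpha v_k}-1)<1-e^{-\alpha z}
\qquad\text{for all }k\in[K].\tag{A1}
\end{equation}

\begin{theorem}\label{thm:multi}
For $n\ge2$ buyers with exponential utility, under~\eqref{eq:A1}, the
loser-pay auction of Definition~\ref{def:auction} is feasible, BIC, IR and
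optimal.
\end{theorem}

\section{Optimal Mechanism Design for a Single Buyer}

In this section we prove Theorem~\ref{thm:single}. We first describe a
price that earns~\eqref{eq:single}, and then show that no mechanism earns
more. Both steps use the function
\[
\theta(v)=\frac{u(v)}{u(v)-u(v-z)}=e^{-\alpha v}u(v)
=\frac{1-e^{-\alpha v}}{1-e^{-\alpha z}},
\]
where we used $u(v)-u(v-z)=e^{\alpha v}$. It increases strictly from
$\theta(0)=0$ to $\theta(z)=1$.

\subsection{Optimal Take-it-or-leave-it Randomized Price}

\begin{definition}
The \emph{randomized take-it-or-leave-it price} with threshold $v_k$ lets
the buyer choose between two options. She may take nothing and pay nothing.
Or she may take the item, and pay $z$ with probability $\theta(v_k)$ and
$0$ otherwise.
\end{definition}

Since $0\le v_k<z$, the number $\theta(v_k)$ is a probability. A buyer with
value $v$ who takes the item has expected utility
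\[
u(v)-\theta(v_k)\bigl(u(v)-u(v-z)\bigr)
=e^{\alpha v}\bigl(\theta(v)-\theta(v_k)\bigr),
\]
which is nonnegative exactly when $v\ge v_k$. Selling to these values is
therefore BIC and IR, and it earns $zS_k\theta(v_k)$. The best threshold
earns~\eqref{eq:single}.

\subsection{Optimality among All Mechanisms}

\begin{proof}[of Theorem~\ref{thm:single}]
Take any BIC and IR mechanism, with pairs $(a_k,c_k)$ as in~\eqref{eq:ac},
and set
\[
b_k=a_k+c_k/\beta=1-\E[(1-X)e^{-\alpha P}]\in[0,1].
\]
Since $e^{\alpha v}\theta(v)=u(v)$ and $u(v)/\beta=e^{\alpha v}-1$, we have
\[
u(v)a_k-c_k=e^{\alpha v}\bigl(\theta(v)b_k-c_k\bigr).
\]
The positive factor $e^{\alpha v}$ does not depend on the report, so the
pairs $(b_k,c_k)$ are truthful for $w_k=\theta(v_k)$. By
Lemmas~\ref{lem:change} and~\ref{lem:myerson}(i), the revenue is at most
\[
z\sum_k f_kc_k\ \le\ z\sum_k S_k\theta(v_k)\,\Delta b_k
\ \le\ z\max_k S_k\theta(v_k).
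\]
The last step holds because the $\Delta b_k$ are nonnegative and sum to
$b_K\le1$. The right side is~\eqref{eq:single}, which the best randomized
price attains. \qed
\end{proof}

\section{Optimal Mechanism Design with Multiple Symmetric Buyers}

We now prove Theorem~\ref{thm:multi}. We define the auction, check that it
is feasible, BIC and IR, and then show that it meets an upper bound valid
for all mechanisms.

\subsection{The Loser-pay Auction}

Put $R_k=S_ku(v_k)$ for $k\in[K]$, and $R_{K+1}=0$. Take the upper concave
envelope of the points $(S_k,R_k)$, $1\le k\le K+1$, and let $\iR_k$ be its
height at $S_k$. The \emph{virtual value} and the \emph{ironed virtual
value} are
\[
\Phi(k)=\frac{R_k-R_{k+1}}{f_k},\qquad
\iPhi(k)=\frac{\iR_k-\iR_{k+1}}{f_k}.
\]
Because $u(v)-u(v-z)=e^{\alpha v}$, the function $\Phi$ is exactly the
multi-buyer virtual value $\Phi_u$ of~\cite{npy}. On each segment of the
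envelope, $\iPhi$ is the $f$-weighted average of $\Phi$.\footnote{This is
Myerson's ironing, which~\cite{npy} invokes. The cumulative sum displayed
there to locate the ironing intervals omits the weights $f_k$. We use the
standard weighted version, which guarantees the monotonicity asserted
there.}

The envelope is a concave polygonal line through the first and last points,
and its corners are among the given points. Its slope on $[S_{k+1},S_k]$ is
$\iPhi(k)$, and these intervals move left as $k$ grows. Hence:
\begin{itemize}
\item[(a)] $\iR_k\ge R_k$ for all $k$, with equality for $k=1$ and $k=K+1$;
\item[(b)] $\iPhi$ is nondecreasing;
\item[(c)] if $k\ge2$ and $\iPhi(k)\ne\iPhi(k-1)$, then the envelope has a
corner at $S_k$, so $\iR_k=R_k$.
\end{itemize}

\begin{definition}[The loser-pay auction~\cite{npy}]\label{def:auction}
If some report has positive ironed virtual value, the item goes to a
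uniformly random buyer among those with the largest ironed virtual value.
Otherwise it is not sold. Let $x_k$ be the probability of winning with the
report $v_k$ when the others are truthful. The winner pays nothing. A buyer
who reports $v_k$ and does not win pays $z$ with probability
\[
q_k=\frac{1}{1-x_k}\sum_{j=1}^{k}u(v_j)\,\Delta x_j ,
\]
and pays nothing otherwise.\footnote{In~\cite{npy} the sum starts at the
first $j$ with $\Phi(j)>0$, which makes no difference. If $m$ is the first
index with $\iPhi(m)>0$, then $x_j=0$ for $j<m$, and
$\Phi(m)\ge\iPhi(m)>0$ by (a) and (c).}
\end{definition}

Whatever the others report, a buyer's chance of winning is a nondecreasing
function of her ironed virtual value. By (a)--(c), therefore,
\begin{equation}\label{eq:flat}
\Delta x_k\ge0\qquad\text{and}\qquad(\iR_k-R_k)\,\Delta x_k=0
\qquad\text{for all }k\in[K].
\end{equation}

\begin{lemma}\label{lem:auction}
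Under~\eqref{eq:A1}, the loser-pay auction is feasible, BIC and IR. Its
pairs~\eqref{eq:ac} satisfy $a_k=x_k$ and $\Delta c_k=u(v_k)\Delta a_k$.
\end{lemma}
\begin{proof}
Suppose a buyer reports $v_k$. With probability $f_k$ a given rival reports
$v_k$ too, and then by symmetry she loses with probability at least $1/2$.
So $1-x_k\ge f_k/2\ge f_k/n>0$. Using $\Delta x_j\ge0$ and
then~\eqref{eq:A1},
\[
0\le q_k\le\frac{x_k}{1-x_k}\,u(v_k)
\le\frac{1-f_k/n}{f_k/n}\cdot
\frac{e^{\alpha v_k}-1}{1-e^{-\alpha z}}<1 .
\]
Thus $q_k$ is a probability, and the auction is feasible. Winners pay
nothing, so $a_k=x_k$. Since $u(-z)=-1$, we have
$c_k=(1-x_k)q_k=\sum_{j=1}^{k}u(v_j)\Delta x_j$. Now
Lemma~\ref{lem:myerson}(ii) gives BIC and IR. \qed
\end{proof}

\subsection{Optimality among All Mechanisms}

\begin{proof}[of Theorem~\ref{thm:multi}]
Take any BIC and IR mechanism, and let $k_i$ be the random index with
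$t_i=v_{k_i}$. Fix a buyer $i$, with pairs $(a_k,c_k)$. Applying
Lemma~\ref{lem:change}, Lemma~\ref{lem:myerson}(i), property (a) and
summation by parts, in this order, gives
\begin{equation}\label{eq:chain}
\frac{\E[P_i]}{z}\ \le\ \sum_k f_kc_k
\ \le\ \sum_k R_k\,\Delta a_k
\ \le\ \sum_k \iR_k\,\Delta a_k
\ =\ \sum_k f_k\iPhi(k)\,a_k
\ =\ \E\bigl[\iPhi(k_i)\,X_ie^{-\alpha P_i}\bigr].
\end{equation}
In every outcome, the weights $X_ie^{-\alpha P_i}$ are nonnegative and sum
to at most one. Hence the revenue is at most
\begin{equation}\label{eq:bound}
z\,\E\Bigl[\sum_i\iPhi(k_i)\,X_ie^{-\alpha P_i}\Bigr]
\ \le\ z\,\E\bigl[\max\{0,\iPhi(k_1),\dots,\iPhi(k_n)\}\bigr].
\end{equation}

The right side does not depend on the mechanism. The loser-pay auction is
feasible, BIC and IR by Lemma~\ref{lem:auction}, and it makes all four
inequalities tight. The first in~\eqref{eq:chain} is tight because payments
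lie in $\{0,z\}$. The second is tight by Lemmas~\ref{lem:auction}
and~\ref{lem:myerson}(ii). The third is tight by~\eqref{eq:flat}, since
$a_k=x_k$. Finally, \eqref{eq:bound} is tight because the item goes, free
of charge, to a buyer with the largest ironed virtual value when that value
is positive, and is unsold otherwise. \qed
\end{proof}

\section{Conclusion}

A buyer with exponential utility has the incentives of a risk-neutral buyer
in other coordinates, and this accounts for both optimal mechanisms
of~\cite{npy}. It also explains why that paper needs two different virtual
values: they are Myerson's virtual values for $\theta(t_i)$ and for
$u(t_i)$. Assumption~\eqref{eq:A1} serves only to ensure $q_k\le1$. As
$q_k$ is nondecreasing in $k$, the proof shows that the loser-pay auction
is optimal whenever $q_K\le1$. The exponential form enters
through~\eqref{eq:key}, and some restriction on $u$ is necessary:
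\cite{npy} gives a quadratic utility for which no randomized
take-it-or-leave-it price is optimal.

\end{document}
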